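\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Capa}{\operatorname{Cap}_{\gamma,p}}
\newcommand{\Hess}{H^h_{\mathrm{ess}}}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{quest}{Question}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]

\title[The capacity that survives]{The Hausdorff Capacity That Survives When the Ground Model Reals Become Null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H^h(X)$ be the Hausdorff capacity of a metric space $X$ with respect to a continuous gauge $h$. If the reals of a model $V$ of set theory become Lebesgue null in a generic extension, then every set in $V$ of $\sigma$-finite Hausdorff measure becomes null as well. It is shown that nothing else need be lost. After Mathias forcing, or any countable support iteration of it, the capacity of $X$ equals the least value of $H^h(X\setminus S)$, computed in $V$, with $S$ of $\sigma$-finite measure. This holds for all metric spaces and gauges of $V$ at once. The same forcing preserves the Newtonian capacity of every set, which answers a question of Zapletal. In the Mathias model, a metric space has $\sigma$-finite Hausdorff measure if and only if all its subsets of size $\aleph_1$ are null.
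\end{abstract}

\maketitle

\section{Introduction}

A \emph{gauge} is a continuous nondecreasing function $h:[0,\infty)\to[0,\infty)$ which vanishes at $0$ and nowhere else. Put $h(\infty)=\sup h$. The \emph{Hausdorff capacity} $H^h(X)$ of a metric space $X$ is the infimum of $\sum_i h(\diam C_i)$ over all countable covers $\{C_i\}$ of $X$. Allowing only sets of diameter at most $\delta$ gives $H^h_\delta(X)$, and the \emph{Hausdorff measure} is $\Lambda^h(X)=\sup_{\delta>0}H^h_\delta(X)$. The capacity and the measure have the same null sets; see \cite{Rogers} for the general theory. When $h$ is understood, a set is called $\sigma$-finite if it is a countable union of sets of finite $\Lambda^h$ measure. Define the \emph{essential capacity} of $X$ by
$$\Hess(X)=\min\{H^h(X\setminus S): S\subseteq X\text{ is $\sigma$-finite}\}.$$
The minimum is attained because the $\sigma$-finite sets are closed under countable unions. It is $0$ exactly when $X$ is $\sigma$-finite.

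Stepr\=ans \cite{St} constructed, for each $r\in(0,1)$, a generic extension in which $V\cap[0,1]$ is Lebesgue null but has capacity $1$ for the gauge $t^r$. The problem considered here is how much capacity, of which sets and for which gauges, can be retained while the ground model reals are made null. It will be shown in Theorem~\ref{main} that if $G$ is generic for Mathias forcing, or for a countable support iteration of it, then
\begin{equation}\label{formula}
H^h(X)^{V[G]}=\Hess(X)^V
\end{equation}
for every metric space $X$ and every gauge $h$ in $V$. The space need not be definable, separable or finite dimensional, and no doubling condition is imposed on $h$. The formula is optimal, because the right side bounds the left side in \emph{every} extension in which $V\cap[0,1]$ is null (Lemma~\ref{upper}). Moreover, if gauges are only required to be continuous on the right then no extension satisfies it (Theorem~\ref{sharp}).

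For $X=[0,1]$ the right side of \eqref{formula} is $0$ if $h(t)=t$. It is $1$ if $h(t)=t^r$ with $r<1$, since $\sigma$-finite sets are then Lebesgue null. This is the theorem of \cite{St}. For a different example, let $A\subseteq[0,1]$ be any uncountable set in $V$. The ground model set $A\times[0,1]$ keeps positive $1$-dimensional capacity, although each of its vertical segments has become null.

It was conjectured in \cite{St} that, for $r<n$, all sets of size $\aleph_1$ can be Lebesgue null while some subset of $[0,1]^n$ of size $\aleph_1$ has positive $r$-dimensional capacity. Shelah and Stepr\=ans \cite{ShSt} separated the corresponding uniformity invariants. Goto \cite{Goto1} then showed that every forcing with the Laver property keeps the $r$-dimensional measure of $V\cap2^\omega$ positive for all $r<1$, and deduced that the Mathias model satisfies the conjecture for all $r$ and $n$. He has since proved that the uniformity invariant does not depend on $r\in(0,1)$ \cite{Goto3}. Theorem~\ref{reflect} determines where such sets of size $\aleph_1$ are found and how large their capacity is: in the Mathias model,
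$$\max\{H^h(Y):Y\subseteq X,\ |Y|\le\aleph_1\}=\Hess(X)$$
for all $X$ and $h$.

The argument of \cite{Goto1} replaces a new cover by a ground model cover which is small for a gauge of higher order. This cannot yield \eqref{formula}, because under the Continuum Hypothesis there are sets, due to Besicovitch, which are not $\sigma$-finite and yet are null for all gauges of higher order. Slaman \cite{Slaman}, extending Laver's theorem on the Borel Conjecture \cite{Laver}, showed that consistently there are no such subsets of Euclidean space. His theorem is the closest precedent for the role of $\sigma$-finite sets here. Preservation by Laver forcing has been studied by Zapletal \cite{Zap} for capacities, and by Goto \cite{Goto2} for Hausdorff measures under doubling and capacitability hypotheses. Laver forcing does not make the ground model reals null, however, and the following question is raised in \cite{Zap}.

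\begin{quest}\label{zq}
Is there a forcing which preserves Newtonian capacity and makes the ground model reals Lebesgue null?
\end{quest}

For a Borel function $\gamma:\RR^n\to[0,\infty]$, $1<p<\infty$ and $X\subseteq\RR^n$, let
$$\Capa(X)=\inf\{\|f\|_p^p: f\in L^p(\RR^n),\ f\ge0,\ \gamma*f\ge1\text{ on }X\}.$$
These include the Riesz and Bessel capacities. For $n\ge3$, $\gamma(x)=|x|^{1-n}$ and $p=2$ one obtains a constant multiple of outer Newtonian capacity \cite[Chapter 2]{AH}. Theorem~\ref{newton} shows that Mathias forcing and its iterations preserve $\Capa(X)$ for every $X$, so the answer to Question~\ref{zq} is positive.

All metrics will be denoted by $\rho$, with $\diam\emptyset=0$ and $\rho(x,\emptyset)=\infty$. A metric space in $V$ has the same points when it is considered in an extension, while a gauge is extended by continuity. If $K\in V$ is a compact metric space, its completion in the extension will be denoted by $\tilde K$.

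\section{A Class of Partial Orders Beginning with Mathias Forcing}

Mathias forcing $\MM$ consists of the pairs $(t,A)$ such that $t\subseteq\omega$ is finite and $A\subseteq\omega$ is infinite and lies above $t$. The condition $(t,A)$ belongs to the generic filter if and only if the generic set $m$ satisfies $t\subseteq m\subseteq t\cup A$. The forcing has \emph{pure decision}: given $(t,A)$ and a name for an element of a finite ground model set, some $(t,B)$ with $B\subseteq A$ decides it. Every ground model element of $2^\omega$ is eventually constant on $m$, so the ground model reals become null.

A forcing has the \emph{Laver property} if, whenever $\{D_n\}_{n\in\omega}$ is a ground model sequence of finite sets and $e\in\prod_nD_n$ is in the extension, there is a ground model sequence of sets $T_n\subseteq D_n$ such that $|T_n|\le2^n$ and $e(n)\in T_n$ for all $n$. Mathias forcing is proper and has the Laver property, and the conjunction of these two properties is preserved by countable support iterations. These facts can be found in \cite[Chapters 6 and 7]{BJ}.

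\begin{defin}
A partial order will be called \emph{admissible} if it is equivalent to $\MM*\dot\QQ$, where $\dot\QQ$ is forced to be proper and to have the Laver property.
\end{defin}

Thus $\MM$ is admissible, and so is each of its countable support iterations of nonzero length. The next lemma adapts to compact spaces the analysis of names used for the Borel Conjecture by Laver \cite{Laver} and, for Mathias forcing, by Baumgartner \cite{Baum}.

\begin{lemma}\label{tree}
Let $\PP$ be admissible, let $K$ be a compact metric space and suppose that $p\Vdash\dot z\in\tilde K$. There are points $z_{s,a}\in K$, for finite $s\subseteq\omega$ and $a<2^{|s|}$, with the following property. For every infinite $B\subseteq\omega$, some $q\le p$ forces that there are $j_0<j_1<\cdots$ in $B$ and $a_n<2^n$ such that
$$\rho(\dot z,z_{\{j_0,\ldots,j_{n-1}\},a_n})\le3\cdot2^{-j_n}\quad\text{for all }n\in\omega.$$
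\end{lemma}

\begin{proof}
Write $p=((t,A),\dot q_0)$, and let $m_0<m_1<\cdots$ enumerate $m\setminus t$. Choose finite sets $D_j\subseteq K$ such that each point of $K$, and hence of $\tilde K$, is within $2^{-j}$ of $D_j$. In the extension let $e(n)\in D_{m_n}$ be within $2^{-m_n}$ of $\dot z$. Apply the Laver property of $\dot\QQ$ to $e$ over the Mathias extension. By the maximal principle there are $\MM$-names $\dot q$ and $\dot y_{n,a}$, for $a<2^n$, such that the $\dot y_{n,a}$ name points of $K$, the condition $((t,A),\dot q)$ extends $p$, and it forces
$$(\forall n)(\exists a<2^n)\ \rho(\dot z,\dot y_{n,a})\le2^{-m_n}.$$

Now construct infinite sets $A\supseteq A_0\supseteq A_1\supseteq\cdots$ whose least elements $k_j$ are strictly increasing. For $s\subseteq j$ write $t_s=t\cup\{k_i:i\in s\}$. Finitely many applications of pure decision allow $A_j$ to be chosen so that, for all $s\subseteq j$ and $a<2^{|s|}$, there is $y^j_{s,a}\in D_j$ with
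$$(t_s,A_j)\Vdash\rho(\dot y_{|s|,a},y^j_{s,a})\le2^{-j}.$$
If $s\subseteq j<j'$ then $\rho(y^j_{s,a},y^{j'}_{s,a})\le2^{-j}+2^{-j'}$. Hence the points $y^j_{s,a}$ converge to some $z_{s,a}\in K$, and $\rho(y^j_{s,a},z_{s,a})\le2^{-j}$.

Given $B$, let $q=((t,\{k_j:j\in B\}),\dot q)$. In an extension by a filter containing $q$ there are $j_n\in B$ such that $m_n=k_{j_n}\ge j_n$. If $s=\{j_0,\ldots,j_{n-1}\}$ then $(t_s,A_{j_n})$ belongs to the Mathias generic filter, so $\rho(\dot y_{n,a},z_{s,a})\le2\cdot2^{-j_n}$ for every $a<2^n$. The result follows.
\end{proof}

The loss of capacity which cannot be avoided is described by the following lemma. Its second assertion is essentially an observation from \cite[Section 4]{ES}.

\begin{lemma}\label{upper}
Let $X$ be a metric space and $h$ a gauge.
\begin{enumerate}
\item If $W$ is a generic extension of $V$ in which $V\cap[0,1]$ is null, then $H^h(X)^W\le\Hess(X)^V$.
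\item If all sets of reals of size $\aleph_1$ are null, then $H^h(Y)\le\Hess(X)$ whenever $Y\subseteq X$ and $|Y|\le\aleph_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subseteq X$ have finite measure $c$. Then $S$ is separable and $\Lambda^h$ is a finite Borel measure on $S$ vanishing on points, so it is atomless. Repeated bisection gives a map $\pi:S\to2^\omega$ such that
$$H^h(\pi^{-1}[\sigma])\le\Lambda^h(\pi^{-1}[\sigma])=c2^{-|\sigma|}$$
for every cylinder $[\sigma]$. The bound on $H^h(\pi^{-1}[\sigma])$ persists in $W$. There the range of $\pi$ is covered by cylinders of arbitrarily small total measure, and so $H^h(S)^W=0$. In case (2) the set $\pi(Y\cap S)$ is null, and so $H^h(Y\cap S)=0$. Both assertions now follow from countable subadditivity.
\end{proof}

\section{The Preservation Theorem}

The property to be used is an abstract form of the lower envelope theorem of classical potential theory \cite{Land}. In the applications, a point of $K$ represents a cover and $u_x(z)$ measures the extent to which $z$ covers $x$.

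\begin{defin}\label{LE}
Let $K$ be a compact metric space and let $\mathcal I$ be a $\sigma$-ideal, possibly improper, on a set $Y$. A family $\{u_x\}_{x\in Y}$ of lower semicontinuous functions from $K$ to $[0,\infty]$ satisfies LE$(\mathcal I)$ if the following holds. Whenever $N\in\omega$ and $\lim_nz^a_n=z^a$ in $K$ for each $a<N$, there is $S\in\mathcal I$ such that, for all $x\in Y\setminus S$ and $\epsilon>0$, infinitely many $n$ satisfy
$$u_x(z^a_n)\le u_x(z^a)+\epsilon\quad\text{for all }a<N.$$
\end{defin}

\begin{theor}\label{pres}
Suppose that $\{u_x\}_{x\in Y}$ satisfies {\rm LE}$(\mathcal I)$ in $V$ and that $G$ is generic for an admissible partial order. Suppose that in $V[G]$ there are a point $z\in\tilde K$ and lower semicontinuous extensions $\tilde u_x$ of $u_x$ to $\tilde K$ such that $\tilde u_x(z)\ge1$ for all $x\in Y$. Then there is $y\in K$ such that $\{x\in Y:u_x(y)<1\}\in\mathcal I$.
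\end{theor}

\begin{proof}
Let $p$ force the hypothesis about $\dot z$ and work in $V$. Take the points $z_{s,a}$ of Lemma~\ref{tree} and let $y=z_{\emptyset,0}$. By compactness and diagonalization there is an infinite $J\subseteq\omega$ such that
$$w_{s,b}=\lim_{j\in J}z_{s\cup\{j\},b}$$
exists for all finite $s$ and all $b<2^{|s|+1}$. For $k\in\omega$, apply LE$(\mathcal I)$ to the finitely many such sequences with $s\subseteq k$, indexed by $J\setminus k$, to obtain $S_k\in\mathcal I$. It suffices to show that $u_x(y)\ge1$ when $x\notin\bigcup_kS_k$. Suppose instead that $u_x(y)<c<1$ for such an $x$.

For each $k$ there is $j\in J\setminus k$ such that, for all $s\subseteq k$, $a<2^{|s|}$ and $b<2^{|s|+1}$,
\begin{equation}\label{step}
u_x(z_{s,a})<c\ \text{ and }\ \rho(z_{s,a},z_{s\cup\{j\},b})\le6\cdot2^{-j}\quad\Longrightarrow\quad u_x(z_{s\cup\{j\},b})<c.
\end{equation}
Indeed, if $w_{s,b}\ne z_{s,a}$ then the hypothesis of \eqref{step} fails for all large $j\in J$. The triples for which $w_{s,b}=z_{s,a}$ and $u_x(z_{s,a})<c$ are handled simultaneously by infinitely many $j\in J$, because $x\notin S_k$. Hence there is an infinite $B\subseteq J$ such that \eqref{step} holds whenever $j\in B$ and $s\subseteq B\cap j$.

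Let $q\le p$ be the condition given by Lemma~\ref{tree} for $B$, and pass to an extension by a filter containing $q$. The points $y_n=z_{\{j_0,\ldots,j_{n-1}\},a_n}$ converge to $z$. They satisfy $y_0=y$ and $\rho(y_n,y_{n+1})\le6\cdot2^{-j_n}$. Induction using \eqref{step} shows that $u_x(y_n)<c$ for all $n$. Lower semicontinuity gives $\tilde u_x(z)\le c<1$, contrary to the choice of $p$.
\end{proof}

\section{Receding Covers}

To verify LE for Hausdorff capacity one must control the points which are covered by each term of a sequence of covers but are missed by its limit. The idea that they form a set of finite measure comes from proofs of the increasing sets lemma \cite{Davies,Rogers}. The form needed here is immediate for a compact space, where hypothesis (c) below makes the diameters tend to $0$ uniformly. In general the space has to be divided into countably many parts, each covered by a different term of the sequence. A randomly chosen threshold, as in the metric partitions of \cite{CKR}, will ensure that a covering set meets few parts on average.

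\begin{lemma}\label{recede}
Let $E$ be a separable metric space, $h$ a gauge and $\theta<\infty$. Let $\delta_i\in(0,\infty]$ tend to $0$. Suppose that $E=\bigcup_{i\in\omega}C_{n,i}$ for each $n\in\omega$ and that
\begin{itemize}
\item[(a)] $\sum_ih(\diam C_{n,i})\le\theta$ for each $n$,
\item[(b)] $\diam C_{n,i}\le\delta_i$ for all $n$ and $i$,
\item[(c)] $\inf_{x\in E}\liminf_n\rho(x,C_{n,i})>0$ for each $i$.
\end{itemize}
Then $\Lambda^h(E)\le3\theta$.
\end{lemma}

\begin{proof}
Assume that $E\neq\emptyset$. Truncate all distances at $1$, including the distance to the empty set. This affects neither the hypotheses nor $\Lambda^h$. The functions $\rho(\cdot,C_{n,i})$ are $1$-Lipschitz and $E$ is separable, so after passing to a subsequence it may be assumed that $f_i(x)=\lim_n\rho(x,C_{n,i})$ exists for all $i$ and $x$. Let $t_i=\inf_Ef_i>0$, and fix $\delta>0$.

Choose finite sets $I_0\subseteq I_1\subseteq\cdots$ with union $\omega$ and numbers $s_g>0$, in the order $I_0,s_0,I_1,s_1,\ldots$, so that
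\begin{itemize}
\item $\delta_i\le\delta$ if $i\notin I_0$,
\item $s_{g+1}\le s_g/2$, and $2s_g<t_i$ if $i\in I_g$,
\item $\delta_i\le s_{g-2}/(8g^3)$ if $g\ge2$ and $i\notin I_{g-1}$.
\end{itemize}
Put $s_{-2}=s_{-1}=\infty$ and let $g(i)$ be the least $g$ with $i\in I_g$. Choose $y_i\in E$ with $f_i(y_i)<t_i+s_{g(i)-2}/16$. Then choose nonempty finite sets $D_0\subseteq D_1\subseteq\cdots$ with dense union in $E$ such that $y_i\in D_{g(i)}$. The functions $\phi_k(x)=\rho(x,D_k)$ are $1$-Lipschitz and decrease pointwise to $0$.

Let $\tau\in[1,2]$ and $0\le g\le k-2$. Say that $g$ \emph{blocks} $k$ at $x$ if
\begin{equation}\label{block}
\phi_k(x)\ge\tau s_g\quad\text{and}\quad\phi_g(x)-\phi_k(x)\le\tau s_{g-2}/4.
\end{equation}
Let $A^\tau_k$ be the set of $x$ for which $k$ is the least integer, not less than $2$, which is not blocked at $x$.

\medskip\noindent{\bf Claim 1.} For each $\tau$ the sets $A^\tau_k$, $k\ge2$, partition $E$.

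Suppose that every $k\ge2$ is blocked at $x$. Only $0$ can block $2$, so $\phi_2(x)\ge\tau s_0$. It will be shown by induction on $k\ge2$ that
$$\phi_k(x)\ge\tau\Big(s_1-\frac14\sum_{3\le l<k}s_{l-2}\Big).$$
Let $g$ block $k$. If $g\le1$ then $\phi_k(x)\ge\tau s_1$. If $g=2$ then $\phi_k(x)\ge\phi_2(x)-\tau s_0/4\ge\tau s_1$. If $g\ge3$ then $\phi_k(x)\ge\phi_g(x)-\tau s_{g-2}/4$, and the induction hypothesis for $g$ gives the inequality for $k$. Since $\sum_{l\ge1}s_l\le2s_1$, it follows that $\phi_k(x)\ge s_1/2$ for all $k$. This contradicts $\phi_k(x)\to0$.

\medskip\noindent{\bf Claim 2.} Given $k\ge2$, if $n$ is sufficiently large then $C_{n,i}\cap A^\tau_k=\emptyset$ for all $i\in I_{k-2}$ and all $\tau$.

Fix $i\in I_{k-2}$ and let $g=g(i)$. As $n\to\infty$, uniformly for $x\in C_{n,i}$,
$$\phi_k(x)\ge\min_{y\in D_k}\rho(y,C_{n,i})\ge t_i-o(1).$$
Since $t_i>2s_g$, the first inequality of \eqref{block} eventually holds. The second is vacuous if $g\le1$. If $g\ge2$ it eventually holds because
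$$\phi_g(x)\le\rho(y_i,C_{n,i})+\delta_i\le t_i+s_{g-2}/8+o(1).$$
So $g$ blocks $k$ throughout $C_{n,i}$ for large $n$. The claim follows since $I_{k-2}$ is finite.

\medskip\noindent{\bf Claim 3.} For all $n$ and $i$ there is a Borel set $B_{n,i}$, whose Lebesgue measure satisfies $g(i)\lambda(B_{n,i})\le1$, such that if $\tau\in[1,2]\setminus B_{n,i}$ then $C_{n,i}$ meets at most one $A^\tau_k$ with $k\le g(i)$.

Let $g=g(i)$. If $g\le1$ or $C_{n,i}=\emptyset$, take $B_{n,i}=\emptyset$. Otherwise, the set of $k\le g$ which are blocked at $x$ is determined by comparing $\tau$ with the values at $x$ of at most $g^2$ functions. These have the form $\phi_k/s_l$ or $4(\phi_l-\phi_k)/s_{l-2}$, where $l+2\le k\le g$. Each oscillates on $C_{n,i}$ by at most $8\delta_i/s_{g-2}\le g^{-3}$. Enclose the image of $C_{n,i}$ under each function in a closed interval of length $g^{-3}$, and let $B_{n,i}$ be the union of these intervals. If $\tau\notin B_{n,i}$ then the same integers $k\le g$ are blocked at all points of $C_{n,i}$. This proves the claim.

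\medskip
Now define
$$e_n(\tau)=\sum_ig(i)\,1_{B_{n,i}}(\tau)\,h(\diam C_{n,i}).$$
Then $\int_1^2e_n\le\theta$, so Fatou's Lemma provides $\tau\in[1,2]$ with $\liminf_ne_n(\tau)\le\theta$. Fix $L\ge2$ and let $n$ be so large that Claim 2 applies to all $k\le L$. The sets $C_{n,i}$ which meet $A^\tau_k$, for $k\le L$, then have diameter at most $\delta$. Each $C_{n,i}$ meets at most $2+g(i)1_{B_{n,i}}(\tau)$ of the sets $A^\tau_2,\ldots,A^\tau_L$: Claim 2 excludes $k\ge g(i)+2$, Claim 3 deals with $k\le g(i)$, and only $k=g(i)+1$ remains. Therefore
$$\sum_{k=2}^LH^h_\delta(A^\tau_k)\le2\theta+e_n(\tau).$$
Take the lower limit in $n$ and then let $L\to\infty$. Claim 1 gives $H^h_\delta(E)\le3\theta$, and $\delta$ was arbitrary.
\end{proof}

\section{The Compact Spaces Associated with a Capacity}

Fix a nonempty metric space $X$ and a gauge $h$. Each member of a cover will be represented by a Lipschitz function together with a bound on the diameter of its support.

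\begin{defin}\label{frame}
A \emph{frame} consists of a number $\theta>0$, a nonempty countable set $D\subseteq X$, numbers $\eta_i>0$, and numbers $\delta_i\in(0,\infty]$ tending to $0$. Given a frame, let $Y$ be the closure of $D$ in $X$. For $x\in X\setminus Y$ let $I(x)$ be the finite set $\{i:\delta_i\ge\rho(x,D)\}$. Let $K^*$ consist of all sequences $(d_i,v_i)_{i\in\omega}$, with $d_i\in[0,\infty]$ and $v_i:X\to[0,1]$, such that for all $i,n\in\omega$ and $x,x'\in X$
\begin{itemize}
\item[(i)] $d_i\le\delta_i$ and $\sum_{j<n}h(d_j)\le\theta$,
\item[(ii)] $|v_i(x)-v_i(x')|\le\rho(x,x')/\eta_i$,
\item[(iii)] $v_i(x)=0$ or $v_i(x')=0$ or $\rho(x,x')\le d_i$,
\item[(iv)] if $x\notin Y$ then $v_j(x)=1$ for some $j\in I(x)$.
\end{itemize}
Let $K\subseteq[0,\infty]^\omega\times[0,1]^{\omega\times D}$ be obtained from $K^*$ by restricting each $v_i$ to $D$.
\end{defin}

Each instance of (i)--(iv) is a closed condition on finitely many coordinates. Hence $K^*$ is compact in the product topology, and $K$ is compact and metrizable. By (ii), a point $z\in K$ determines the values $v_i(x)$ for $x\in Y$, and each of these depends continuously on $z$. Consequently
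$$u_x(z)=\sup_iv_i(x)$$
defines a lower semicontinuous function on $K$ for each $x\in Y$. In a generic extension, $\tilde K$ is the closure of $K$ in $[0,\infty]^\omega\times[0,1]^{\omega\times D}$, and the same formula defines a lower semicontinuous extension $\tilde u_x$.

\begin{lemma}\label{hausLE}
For any frame, $\{u_x\}_{x\in Y}$ satisfies {\rm LE}$(\mathcal I)$, where $\mathcal I$ consists of the $\sigma$-finite subsets of $Y$.
\end{lemma}

\begin{proof}
Let $z^a_n=(d^a_{n,i},v^a_{n,i})_i$ converge to $z^a=(d^a_i,v^a_i)_i$ for each $a<N$. The points at which the conclusion of Definition~\ref{LE} fails form a countable union of sets of the form
$$E=\{x\in Y:(\forall n\ge m)(\exists a<N)\ u_x(z^a_n)>u_x(z^a)+\epsilon\},$$
where $m\in\omega$ and $\epsilon>0$ is rational. Fix such a set and put
$$C_{n,a,i}=\{x\in E:v^a_{n,i}(x)>v^a_i(x)+\epsilon\}.$$
For each $n\ge m$ these sets cover $E$. By (iii), $\diam C_{n,a,i}\le d^a_{n,i}\le\delta_i$, and so $\sum_{a,i}h(\diam C_{n,a,i})\le N\theta$. The functions $v^a_{n,i}-v^a_i$ are $(2/\eta_i)$-Lipschitz and tend to $0$ pointwise on $Y$. Hence $\liminf_n\rho(x,C_{n,a,i})\ge\epsilon\eta_i/2$ for all $x\in E$. After enumerating the pairs $(a,i)$ in a sequence, Lemma~\ref{recede} gives $\Lambda^h(E)\le3N\theta$.
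\end{proof}

\begin{lemma}\label{code}
Let $V[G]$ be a proper forcing extension, let $X,h\in V$, and let $\theta$ be a rational number with $H^h(X)^{V[G]}<\theta$. Then there are a frame in $V$ with this $\theta$ and a point $z\in\tilde K$ such that $\tilde u_x(z)=1$ for all $x\in Y$.
\end{lemma}

\begin{proof}
In $V[G]$ choose a rational $\epsilon\in(0,1)$, nonempty sets $C_i$ covering $X$, and $c_i\in(0,\infty]$ such that $\diam C_i\le c_i$ and $\sum_ih(c_i)\le\theta-\epsilon$. The $c_i$ are positive and tend to $0$, so they may be arranged in nonincreasing order. Then $h(c_i)\le\theta/(i+1)$.

The function $\min(h,\theta+1)$ is uniformly continuous, with the same modulus in both models. So there is a sequence of numbers $\eta_i>0$ in $V$ such that $h(t+2\eta_i)\le h(t)+\epsilon2^{-i-1}$ whenever $h(t)\le\theta$. Let
$$\delta_i=\sup\{t:h(t)\le(\theta+1)/(i+1)\}.$$
By properness there is a set $D\subseteq X$, countable in $V$, which meets every $C_i$. These data form a frame in $V$.

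Put $d_i=c_i+2\eta_i$ and $v_i(x)=\max\{0,1-\rho(x,C_i)/\eta_i\}$. Conditions (i)--(iii) hold by construction. Condition (iv) holds because $x\in C_i$ implies $\rho(x,D)\le c_i\le\delta_i$. Let $z=(d_i,v_i{\restriction}D)_i$. Since $\sup_iv_i(x)=1$ for every $x$, it only remains to check that $z$ is in the closure of $K$.

Let $R$ be a neighbourhood of $z$ which confines finitely many coordinates to closed intervals with rational or infinite endpoints. Membership in $R$, together with finitely many instances of (i)--(iv), defines a compact subset of a finite dimensional cube which is coded in $V$. This set is nonempty in $V[G]$ and hence, by $\Sigma^1_1$ absoluteness, in $V$. Tychonoff's Theorem, applied in $V$, now shows that $R$ meets $K$.
\end{proof}

For the capacities $\Capa$ the compact space is simpler, and the exceptional sets are negligible. Let $L^p_+$ denote the nonnegative members of $L^p(\RR^n)$. Let $\mathcal J$ consist of the sets on which $\gamma*g$ is identically infinite for some $g\in L^p_+$. Taking convergent series in $L^p_+$ shows that $\mathcal J$ is a $\sigma$-ideal. The next lemma is the usual application of Mazur's Theorem to potentials.

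\begin{lemma}\label{potLE}
Give $K=\{f\in L^p_+:\|f\|_p^p\le\theta\}$ the weak topology, and let $u_x(f)=\gamma*f(x)$. Then $K$ is compact and metrizable, and $\{u_x\}_{x\in\RR^n}$ satisfies {\rm LE}$(\mathcal J)$.
\end{lemma}

\begin{proof}
The first assertion holds because $L^p$ is separable and reflexive. Truncating $\gamma$ to bounded functions of bounded support exhibits $u_x$ as a supremum of continuous functions, so it is lower semicontinuous.

Let $f^a_j\to f^a$ weakly for $a<N$, and put $F_j=\sum_af^a_j$ and $F=\sum_af^a$. By Mazur's Theorem there are convex combinations $\Phi_l$ of $\{F_j:j\ge l\}$ with $\|\Phi_l-F\|_p\le2^{-l}$. Let $g=F+\sum_l|\Phi_l-F|$ and suppose that $\gamma*g(x)<\infty$. Then $\gamma*\Phi_l(x)\to\gamma*F(x)$, and so
$$\liminf_j\sum_{a<N}u_x(f^a_j)\le\sum_{a<N}u_x(f^a)<\infty.$$
Also $\liminf_ju_x(f^a_j)\ge u_x(f^a)$ for each $a$. Along a subsequence realizing the lower limit of the sums it follows that $u_x(f^a_j)\to u_x(f^a)$ for all $a<N$.
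\end{proof}

\section{The Gauge Must Be Continuous}

Hausdorff measures are often defined for functions which are only continuous on the right. Call $h$ a \emph{weak gauge} if it satisfies the definition of a gauge with this change. The following theorem shows that no choice of forcing extends \eqref{formula} to weak gauges. Its first case also shows that any extension satisfying \eqref{formula} for all gauges contains an unbounded real.

\begin{theor}\label{sharp}
Let $W$ be a generic extension of $V$ in which $V\cap[0,1]$ is null. Then there are a separable metric space $X$ and a weak gauge $h$ in $V$ such that $X$ is not $\sigma$-finite in $V$ but $H^h(X)^W=0$.
\end{theor}

\begin{proof}
{\bf Case 1.} Every member of $\omega^\omega\cap W$ is bounded by a member of $V$.

In $W$ there are intervals, with summable lengths $\ell_i$, which cover each point of $V\cap[0,1]$ infinitely often. Since $\sum_i\min(\ell_i,r)\to0$ as $r\to0$, there is a sequence of numbers $r_k\in(0,2^{-k}]$ in $V$ such that $\sum_i\min(\ell_i,r_k)\le2^{-k}$. Then $h(t)=\sum_k\min(t,r_k)$ is a gauge in $V$ and $\sum_ih(\ell_i)<\infty$. Hence $H^h(V\cap[0,1])^W=0$. But $h(t)/t\to\infty$ as $t\to0$, so $\sigma$-finite sets are Lebesgue null and $[0,1]$ is not $\sigma$-finite in $V$.

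\medskip\noindent{\bf Case 2.} Some $f\in\omega^\omega\cap W$ exceeds each member of $\omega^\omega\cap V$ infinitely often.

Work in $V$, let $r_k=2^{-k}$ and give products the supremum metric. Define totally bounded spaces $Z_k$ by recursion. Let $M_k$ be the least number of sets of diameter at most $r_{k+1}$ which cover $\prod_{j<k}Z_j$, with $M_0=1$. Let $w_k=2^{-k}/M_k$ and choose an integer $N_k>k/w_k+1$. Let $Z_k$ consist of $N_k$ copies of $[0,r_k/2)$ joined at $0$, with the path metric. Put $X=\prod_kZ_k$. The $w_k$ decrease to $0$, so there is a weak gauge $h$ equal to $w_k$ on $[r_{k+1},r_k)$ and to $1$ on $[1,\infty)$.

If $t<r_k/2$ then $X_{k,t}=\{x\in X:\rho(x_k,0)\le t\}$ is covered by $M_k$ sets of diameter less than $r_k$, so $H^h(X_{k,t})\le2^{-k}$. In $W$ let $t_k=(1-2^{-f(k)})r_k/2$. Every point of $X$ belongs to $X_{k,t_k}$ for infinitely many $k$, and therefore $H^h(X)^W=0$.

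Suppose that, in $V$, $X=\bigcup_lS_l$ with $\Lambda^h(S_l)<c_l<\infty$. Choose increasing integers $k_l\ge c_0+\cdots+c_l$. Cover each $S_l$ by sets $C$ of diameter less than $r_{k_l}$ with $\sum h(\diam C)<c_l$. In all these covers together, at most $k/w_k$ sets have diameter in $[r_{k+1},r_k)$. Distributing the singletons, at most one for each $k$, gives families $\mathcal C_k$ whose union covers $X$, such that $\mathcal C_k$ has fewer than $N_k$ members, each of diameter less than $r_k$. For each $k$ choose $t\in(0,r_k/2)$ with $2t$ larger than all these diameters. The $N_k$ points of $Z_k$ at distance $t$ from $0$ are $2t$ apart, so one of them, $x_k$, lies in the projection of no member of $\mathcal C_k$. The point $(x_k)_{k\in\omega}$ is not covered, which is a contradiction.
\end{proof}

\section{The Conclusion}

The results described in the introduction can now be proved.

\begin{theor}\label{main}
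Let $G$ be generic over $V$ for an admissible partial order, for example Mathias forcing. Then $V\cap[0,1]$ is Lebesgue null in $V[G]$ and, for every metric space $X$ and every gauge $h$ in $V$,
$$H^h(X)^{V[G]}=\Hess(X)^V.$$
In particular, $X$ has positive $\Lambda^h$ measure in $V[G]$ if and only if it is not $\sigma$-finite in $V$. No generic extension in which $V\cap[0,1]$ is null gives $X$ a larger capacity.
\end{theor}

\begin{proof}
The Mathias real makes $V\cap[0,1]$ null. Lemma~\ref{upper} gives one inequality and the last assertion. For the other inequality, suppose that $X\ne\emptyset$ and $H^h(X)^{V[G]}<\theta$, where $\theta$ is rational. Take the frame of Lemma~\ref{code}. By Lemma~\ref{hausLE} and Theorem~\ref{pres} there are, in $V$, a point $y\in K$ and a $\sigma$-finite $S\subseteq Y$ such that $u_x(y)\ge1$ for all $x\in Y\setminus S$. Let $(d_i,v_i)_i\in K^*$ restrict to $y$. The sets $\{x\in X:v_i(x)>0\}$ cover $Y\setminus S$, and by (iv) they also cover $X\setminus Y$. By (iii) their diameters are at most $d_i$. Hence $H^h(X\setminus S)\le\theta$ in $V$ by (i).
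\end{proof}

\begin{theor}\label{newton}
Let $G$ be generic over $V$ for an admissible partial order. Then $\Capa(X)^{V[G]}=\Capa(X)^V$ for all $X\subseteq\RR^n$, all Borel $\gamma:\RR^n\to[0,\infty]$ and all $p\in(1,\infty)$ in $V$.
\end{theor}

\begin{proof}
A Borel function coded in $V$ has the same norm in $V[G]$, and its convolution with $\gamma$ has the same values on $X$. So the capacity does not increase. Suppose that $\Capa(X)^{V[G]}<\theta$, with $\theta$ rational, and let $K$ be the space of Lemma~\ref{potLE}. Approximation by rational step functions shows that $\tilde K$ is the space with the same definition in $V[G]$. Apply Theorem~\ref{pres} with $Y=X$ and $\tilde u_x(f)=\gamma*f(x)$. It provides $f\in K$ and $g\in L^p_+$ in $V$ such that each $x\in X$ satisfies $\gamma*f(x)\ge1$ or $\gamma*g(x)=\infty$. Then $\gamma*(f+\epsilon g)\ge1$ on $X$ for every $\epsilon>0$, and so $\Capa(X)^V\le\theta$.
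\end{proof}

For the remainder, let $V$ satisfy the Continuum Hypothesis and let $G$ be generic for the countable support iteration $\PP_{\omega_2}$ of $\MM$. The model $V[G]$ is the \emph{Mathias model}. Write $G_\alpha$ for the restriction of $G$ to $\PP_\alpha$. The following standard facts will be used; see \cite{Baum,BJ}. The iteration is proper and has the $\aleph_2$ chain condition, and no real first appears at a stage of uncountable cofinality. For $\alpha<\omega_2$, the model $V[G_\alpha]$ satisfies the Continuum Hypothesis and $V[G]$ is an extension of it by a countable support iteration of Mathias forcing. In particular, every set of $\aleph_1$ reals in $V[G]$ is null.

\begin{lemma}\label{model}
Given $b\in V[G]$ and a sufficiently large regular $\chi$, there are $\alpha<\omega_2$ and $N\prec H(\chi)^{V[G]}$ of size $\aleph_1$ such that $b\in N$ and
\begin{enumerate}
\item if $F\in N$ is a real valued function on a product of two ordinals, then $F{\restriction}N\in V[G_\alpha]$;
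\item every $\omega$-sequence of ordinals from $N$ which belongs to $V[G_\alpha]$ belongs to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $V$ take $M\prec H(\chi)$ of size $\aleph_1$, closed under $\omega$-sequences and containing the iteration and a name for $b$. Then $\alpha=M\cap\omega_2$ is an ordinal of cofinality $\omega_1$. Let $N=M[G]$. By the chain condition, $N$ and $M$ have the same ordinals.

For (1), choose in $M$ a function assigning to each pair $(\xi,\zeta)$ a nice name for $F(\xi,\zeta)$. Each such name involves at most $\aleph_1$ conditions, so it is a $\PP_\beta$-name for some $\beta<\omega_2$. If $\xi,\zeta\in M$ then $\beta$ can be taken in $M$. Hence $F{\restriction}N$ is computed from $G_\alpha$.

For (2), note that every real of $V[G_\alpha]$ lies in $V[G_\beta]$ for some $\beta<\alpha$. The set of reals of $V[G_\beta]$ is a member of $N$ of size $\aleph_1$, so it is a subset of $N$. By properness, the range of a sequence as in (2) is contained in a countable subset of $M$ belonging to $V$, and this subset has an enumeration in $M$. The sequence is the composition of that enumeration with a member of $\omega^\omega\cap V[G_\alpha]$.
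\end{proof}

\begin{theor}\label{reflect}
In the Mathias model every set of reals of size $\aleph_1$ is Lebesgue null and, for every metric space $X$ and every gauge $h$,
$$\max\{H^h(Y):Y\subseteq X,\ |Y|\le\aleph_1\}=\Hess(X).$$
In particular, $X$ is $\sigma$-finite if and only if all its subsets of size $\aleph_1$ are $\Lambda^h$-null. Moreover, for all $\gamma$ and $p$, every $X\subseteq\RR^n$ has a subset $Y$ of size at most $\aleph_1$ with $\Capa(Y)=\Capa(X)$.
\end{theor}

\begin{proof}
By Lemma~\ref{upper}, no subset of size at most $\aleph_1$ has capacity greater than $\Hess(X)$. Assume that the underlying set of $X$ is a nonzero cardinal. Apply Lemma~\ref{model} to $b=(X,\rho,h)$ and let $Y=X\cap N$. By (1), the metric space $Y$ and a code for $h$ belong to $V[G_\alpha]$. Theorem~\ref{main}, applied over that model, gives $H^h(Y)^{V[G]}=\Hess(Y)^{V[G_\alpha]}$. Suppose that this number is less than $\theta$. It suffices to show that $\Hess(X)\le\theta$ in $V[G]$.

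In $V[G_\alpha]$ write $Y=\bigcup_{l\ge1}S_l\cup\bigcup_iC_i$, where $\Lambda^h(S_l)<l$ and the diameters $d_i$ of the sets $C_i$ satisfy $\sum_ih(d_i)<\theta$. Each $S_l$ is separable, so the following countable subsets of $Y$ can be chosen in that model:
\begin{itemize}
\item a set $D$ which meets every nonempty $C_i$ and whose closure contains every $S_l$;
\item a dense subset $D_i$ of $C_i\cap\overline D$, for each $i$;
\item sets $D_{l,n,j}$ of diameter at most $2^{-n}$ such that, for all $l$ and $n$, $S_l\subseteq\bigcup_j\overline{D_{l,n,j}}$ and $\sum_jh(\diam D_{l,n,j})\le l$.
\end{itemize}
By (2), these families and the sequence $(d_i)_i$ belong to $N$.

Now work in $V[G]$ and take closures in $X$. The set $S=\bigcup_l\bigcap_n\bigcup_j\overline{D_{l,n,j}}$ is $\sigma$-finite. The set $\overline D\setminus(S\cup\bigcup_i\overline{D_i})$ is a member of $N$ with no element in $N$, so it is empty. For $x\in X\setminus\overline D$ the set $I(x)=\{i:d_i\ge\rho(x,D)\}$ is finite. Call $A\subseteq X\setminus\overline D$ \emph{colourable} if there is $c\in\prod_{x\in A}I(x)$ such that
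$$\diam(D_i\cup c^{-1}\{i\})\le d_i\quad\text{for all }i.$$
The sets $C_i$ show that $Y\setminus\overline D$ is colourable. By elementarity every finite subset of $X\setminus\overline D$ is colourable. By compactness $X\setminus\overline D$ itself is colourable, by some $c$. The sets $\overline{D_i}\cup c^{-1}\{i\}$ then cover $X\setminus S$ and have diameters at most $d_i$. Hence $\Hess(X)\le\theta$.

For the last assertion, choose $N$ to contain $p$, a code for $\gamma$ and an enumeration of $X$, and let $Y=X\cap N$. By (1), $Y\in V[G_\alpha]$. If $f\in L^p_+$ is coded in $V[G_\alpha]$ and $\gamma*f\ge1$ on $Y$, then $f\in N$ by (2), and so $\gamma*f\ge1$ on $X$ by elementarity. Thus $\Capa(X)^{V[G]}\le\Capa(Y)^{V[G_\alpha]}$, and the right side equals $\Capa(Y)^{V[G]}$ by Theorem~\ref{newton}.
\end{proof}

\end{document}
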